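\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{The acoustic spectrum of a gas giant determines its interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The seismology of gas giants aims at recovering their internal structure from the frequencies of their free oscillations. We prove a global uniqueness theorem for this problem. For a spherical non-rotating planet with continuous density and an adiabatic surface, the acoustic spectrum determines both the density and the sound speed, up to a dilation of the planet. We use the full equations of linear adiabatic oscillations, with buoyancy and self-gravitation. The eigenvalues carry no labels, and any subset of density zero may be missing. The sound speed may jump, and no analyticity, genericity or Herglotz condition is assumed. When labels are available, the three ridges $f$, $p_1$, $p_2$ suffice.
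\end{abstract}

\section{Introduction}

\subsection{The inverse problem of giant planet seismology}

A gas planet, like a star, oscillates at frequencies that depend on its density $\rho$ and its sound speed $c$. Global seismology tries to invert this dependence. In practice one either inverts a high-frequency approximation by an Abel transform, or linearizes around a reference model (see the reviews \cite{Basu,JCD}). Both methods require each observed frequency to be labelled by its angular degree and radial order. Neither tells whether two different planets can have the same frequencies. This paper answers that question for a large class of non-rotating planets.

\subsection{Singular metrics and boundary modes}

At the surface of a gas planet, $c^2$ vanishes like the depth, so the acoustic metric $c^{-2}dx^2$ is singular. The study of such metrics began in \cite{HIKM}. Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite{CDHT} obtained the Weyl law for their Laplace--Beltrami operators. A three-dimensional planet belongs to their supercritical regime. The number of eigenvalues below $\lambda$ is then of order $\lambda^2$ instead of $\lambda^{3/2}$, and almost all eigenfunctions concentrate on the surface (see also \cite{DR}). They present this as a step towards the reconstruction of the interior, which they name as the main physical objective \cite[Section 4]{CDHT}.

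Concentration on the surface looks like an obstacle, because the deep interior has an exponentially small effect on almost all eigenvalues. We show that it makes the inverse problem solvable. The boundary modes lie on curves, called ridges, which are close to arithmetic progressions. Since they make up almost all of the spectrum, the ridges can be identified without labels. Each ridge extends holomorphically to complex angular momenta, and these extensions determine the planet down to its centre.

\section{Mathematical model and main results}

\subsection{Mathematical model}\label{sec:model}

We choose units in which $4\pi G=1$. The planet is the ball $X=\{r<R\}\subset\R^3$, with radial density $\rho$ and sound speed $c$. Spherical symmetry is the natural assumption for a self-gravitating fluid at rest (see \cite{Lindblom}). The gravity $g$ and the squared buoyancy frequency $N^2$, which may have either sign, are
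$$
g(r)=\frac1{r^2}\int_0^r\rho(s)s^2\,ds,\qquad N^2=gA,\qquad A=-\frac{\partial_r\rho}{\rho}-\frac{g}{c^2}.
$$
Let $z=R-r$. We write $u=O_*(z^k)$ if $u$ is smooth on some interval $0<z\le z_0$ and $(z\partial_z)^iu=O(z^k)$ for every $i\ge0$. We call $(R,\rho,c)$ a \emph{gas planet} if the following holds.

\begin{itemize}
\item[(H1)] On each interval $[0,R']$ with $R'<R$, the functions $\rho$ and $c$ have positive lower bounds, $\rho$ is Lipschitz, and $c$ and $\partial_r\rho$ have bounded variation.
\item[(H2)] There are $\nu,\rho_0,c_0>0$, $c_1\in\R$ and $0<\vartheta\le\min(\nu,1)$ such that
$$
\rho=\rho_0z^\nu+O_*(z^{\nu+1}),\qquad c^2=c_0z+c_1z^2+O_*(z^{2+\vartheta}),\qquad N^2=O_*(z^\vartheta).
$$
\end{itemize}

None of these constants is assumed to be known. The last condition says that the stratification is adiabatic at the surface, as in a convective envelope. It forces $c_0=g(R)/\nu$. All isentropic polytropes of index $0<\nu<5$ are gas planets. The definition also allows stably stratified layers, low-velocity zones and jumps of $c$.

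\paragraph{The oscillation operator.}
A displacement $\xi$ with squared frequency $\lambda$ satisfies the equations of linear adiabatic oscillations (see \cite{JCD}):
\begin{equation}\label{eq:lawe}
\begin{gathered}
\lambda\rho\xi=\nabla P_1+\rho_1g\,e_r+\rho\nabla\Phi,\\
\rho_1=-\dv(\rho\xi),\qquad P_1=\rho g\xi_r-\rho c^2\dv\xi,\qquad \Delta\Phi=\rho_1\ \text{ in }\R^3 .
\end{gathered}
\end{equation}
Here $\rho\xi$ is extended by zero, and $-\nabla\Phi$ is its orthogonal projection onto the gradients in $L^2(\R^3)$.

Let $\mathcal H=L^2(X,\rho\,dx;\C^3)$ and $\mathcal H_0=L^2(X,\rho c^{-2}dx)$. Define the closed operator $Dp=\nabla p-Ap\,e_r$ on $\{p\in\mathcal H_0\mid\nabla p\in\mathcal H\}$. Then $D^*\xi=P_1/\rho$, and \eqref{eq:lawe} reads $\cL\xi=\lambda\xi$ with
$$
\cL=DD^*+V,\qquad V\xi=N^2\xi_re_r+\nabla\Phi .
$$
Since $V$ is bounded and symmetric, $\cL$ is self-adjoint on $\mathcal H$ (see \cite{JM,Makino} for related constructions). Every bounded field $\xi$ with $P_1/\rho\in\mathcal H_0$ is in the domain of $D^*$. Indeed, the error in Green's formula caused by a cutoff at depth $\varepsilon$ is at most
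\begin{equation}\label{eq:green}
C\varepsilon^{-1}\int_{z<\varepsilon}\rho|p|\,dx\le C\varepsilon^{\nu/2}\|p\|_{\mathcal H_0}.
\end{equation}
The scalar operator $D^*D$ has the same principal symbol as the Laplace--Beltrami operator of \cite{CDHT}, with $n=2$ and $\beta=2$ in their notation.

The operator $\cL$ vanishes on toroidal fields. On their orthogonal complement it is the direct sum, over $\ell\ge0$, of $2\ell+1$ copies of its restriction $\cL_\ell$ to the fields
\begin{equation}\label{eq:sector}
\xi=U(r)\mathcal Y\,e_r+\psi(r)\nabla\mathcal Y,
\end{equation}
where $\mathcal Y(x/r)$ is a fixed spherical harmonic of degree $\ell$.

\paragraph{Normalization.}
The \emph{dilation} $(R,\rho,c)\mapsto(kR,\rho(\cdot/k),kc(\cdot/k))$ replaces $\cL$ by a unitarily equivalent operator. In all computations we therefore take $R=1$. We set
$$
t=-\ln r,\qquad w=r^2/c^2,\qquad a=rA,\qquad\gamma=g/r,\qquad\gamma_0=g(1),
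$$
and a prime denotes $\partial_t$. Then
\begin{equation}\label{eq:background}
\rho'=(a+\gamma w)\rho,\qquad\gamma'=3\gamma-\rho .
\end{equation}
On some interval $(0,\tau]$ with $\tau\le1$, and for some $w_0\in\R$, we have
\begin{equation}\label{eq:surface}
w=\frac{\nu}{\gamma_0t}+w_0+O_*(t^\vartheta),\qquad a=O_*(t^\vartheta),\qquad\gamma=\gamma_0(1+3t)+O_*(t^{1+\vartheta}).
\end{equation}
On $[\tau/2,\infty)$, the functions $w,a,\gamma,\rho$ have bounded variation.

\begin{proposition}\label{prop:spec}
Fix $\lambda_*>\|V\|$. The spectrum of $\cL$ in $[\lambda_*,\infty)$ is discrete. Let $\lambda_0(\ell)\le\lambda_1(\ell)\le\cdots$ be the eigenvalues of $\cL_\ell$ in this interval. For fixed $j$ and $\ell\to\infty$, we have $\lambda_j(\ell)=\mu_j\ell+b_j+o(1)$, where
\begin{equation}\label{eq:mub}
\mu_j=\gamma_0\Big(1+\frac{2j}\nu\Big),\qquad 2b_j=\mu_j+(3\nu-1)\gamma_0-w_0(\mu_j^2-\gamma_0^2).
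\end{equation}
The number of eigenvalues of $\cL$ in $[\lambda_*,\Lambda]$ is equivalent to $\Lambda^2\sum_j\mu_j^{-2}$ as $\Lambda\to\infty$.
\end{proposition}

We call this part of the spectrum the \emph{acoustic spectrum}. The sequence $\ell\mapsto\lambda_j(\ell)$ is the $j$th \emph{ridge}. For large $\ell$ it does not depend on $\lambda_*$. The ridges $j=0,1,2,\dots$ are traditionally called $f,p_1,p_2,\dots$, and their slopes $\mu_j$ go back to Lamb's work on plane atmospheres \cite{Lamb}.

\subsection{Main results}

We consider two gas planets, mark the second with a tilde, and use the same $\lambda_*$ for both. Sound speeds that agree almost everywhere are identified.

\subsubsection{The unlabelled spectrum}

Let $\operatorname{mult}(\lambda)=\dim\ker(\cL-\lambda)$.

\begin{theorem}\label{thm:A}
Assume that the acoustic spectra of two gas planets coincide up to a set of density zero, that is,
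\begin{equation}\label{eq:hyp}
\sum_{\lambda_*\le\lambda\le\Lambda}\big|\operatorname{mult}(\lambda)-\widetilde{\operatorname{mult}}(\lambda)\big|=o(\Lambda^2)\qquad\text{as }\Lambda\to\infty.
\end{equation}
Then each planet is a dilation of the other.
\end{theorem}

A dilation multiplies the mass by $k^3$, and the pressure is $P(r)=\int_r^R\rho g$. This gives the following consequence.

\begin{corollary}
The acoustic spectrum, together with either the radius or the mass, determines $\rho$, $c$, $N^2$ and $P$ throughout the planet. For a barotropic planet, it determines the equation of state on the range of densities that occur.
\end{corollary}

\begin{remark}
By Lemma \ref{lem:lower}, there are $O(\Lambda L)$ eigenvalues below $\Lambda$ with degree $\ell\le L$. One may therefore discard all modes with $\ell\le\lambda^{1-\varepsilon}$. For $\varepsilon<1/2$ this removes, at high frequency, every mode whose rays reach a fixed positive depth.
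\end{remark}

\begin{remark}
To our knowledge, no uniqueness theorem from eigenfrequencies was known for \eqref{eq:lawe}, even with all labels given. The closest results are those of de Hoop, Ilmavirta and Katsnelson \cite{HIK,IHK} on terrestrial planets. They prove by a trace formula that isospectral \emph{deformations} of a radial wave speed are trivial, under a Herglotz condition and nondegeneracy conditions on periodic rays. Agaltsov, Hohage and Novikov \cite{AHN} prove uniqueness for a scalar model of the Sun from correlations of the wave field at two heights. For gas giant metrics, the known inverse and observability results use travel times, ray integrals or boundary traces of waves \cite{HIKM,HKT,IK}.
\end{remark}

\subsubsection{Three ridges}

\begin{theorem}\label{thm:B}
Assume that, for each $j\in\{0,1,2\}$, the equality $\lambda_j(\ell)=\tilde\lambda_j(\ell)$ holds on a set of positive integers $\ell$ with $\sum1/\ell=\infty$. Then each planet is a dilation of the other.
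\end{theorem}

\begin{remark}
Several ideas in the proofs have a history. Complex angular momenta are due to Regge \cite{Regge}. M\"untz conditions on $\ell$ were used by Ramm \cite{Ramm} for phase shifts. Gobin, Gr\'ebert, Helffer and Nicoleau \cite{GGHN} use one to recover a radial potential from complete labelled Dirichlet spectra. McLaughlin and Rundell \cite{MR} recover a potential from an eigenvalue of fixed index, known for a sequence of boundary conditions. Products of eigenfunctions go back to Borg \cite{Borg}, and our use of exponential decay to advance layer by layer is in the spirit of \cite{Simon}. Finite unions of approximate arithmetic progressions are disentangled in \cite{GPPS} for the Steklov problem.
\end{remark}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

Sections \ref{sec:lower} to \ref{sec:ridges} concern one planet. We extend each ridge holomorphically to a region
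$$
\Omega_K=\{\kappa\in\C\mid\Re\kappa>K\ln(2+|\kappa|)\},\qquad K\ge2,
$$
and prove Proposition \ref{prop:spec}. In Section \ref{sec:identity} we show that a ridge common to two planets gives an integral identity, which is a perturbed Laplace transform of the difference of the coefficients. We invert it near the surface in Section \ref{sec:surface} and in the interior in Section \ref{sec:interior}, proving Theorem \ref{thm:B}. In Section \ref{sec:labels} we recover the labels and deduce Theorem \ref{thm:A}.

Throughout, $\sigma=\Re\kappa$. Taking $K$ large makes $\sigma$ uniformly large on $\Omega_K$. Constants may depend on the planets and, except in Lemma \ref{lem:lower}, on $j$.

\subsection{Lower bounds for the eigenvalues}\label{sec:lower}

\begin{lemma}\label{lem:lower}
The spectrum of $\cL_\ell$ in $[\lambda_*,\infty)$ is discrete. We have $\lambda_j(\ell)\ge C^{-1}(j+1)(\ell+1)$ for all $j,\ell$, and $\liminf_{\ell\to\infty}\lambda_j(\ell)/\ell\ge\mu_j$.
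\end{lemma}

\begin{proof}
Set $\rho_\flat=\rho_0((1-r^2)/2)^\nu$ and $c_\flat^2=\gamma_0(1-r^2)/(2\nu)$. The form $\int\rho_\flat|\nabla p|^2$ in $L^2(\rho_\flat c_\flat^{-2}dx)$, with maximal domain, defines the operator
$$
\frac{\gamma_0}{2\nu}\big(-(1-r^2)\Delta+2\nu r\partial_r\big).
$$
Polynomials are dense and, by \eqref{eq:green}, lie in its domain. The operator is triangular on the functions $r^{\ell+2j}\mathcal Y$. Its eigenvalues in degree $\ell$ are therefore
$$
e^\flat_j(\ell)=\mu_j\ell+\gamma_0\nu^{-1}j(2j+2\nu+1).
$$
Let $e_j(\ell)$ be the min-max values of $D^*D$ in degree $\ell$. The ratios $\rho/\rho_\flat$ and $c/c_\flat$ are bounded above and below, and $A$ is bounded. Hence $e_j(\ell)\ge C^{-1}(j+1)(\ell+1)-C$.

Both ratios tend to $1$ at the surface. Use a radial partition $\chi_1^2+\chi_2^2=1$ with $\chi_1$ supported in a thin surface layer and $\chi_2$ supported away from the surface. The localization formula and the min-max principle give, for every $\varepsilon>0$,
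$$
e_j(\ell)\ge\min\big((1-\varepsilon)e_j^\flat(\ell),\,C_\varepsilon^{-1}\ell^2\big)-C_\varepsilon .
$$

Now let $\lambda\ge\lambda_*$ and $m=(\lambda+\lambda_*)/2$. Let $\xi$ lie in the spectral subspace of $\cL_\ell$ for $[\lambda_*,\lambda]$ and be orthogonal to the eigenvectors of $DD^*$ with eigenvalues in $(0,2m]$. Then
$$
m\|\xi\|\le\|(DD^*-m)\xi\|\le(m-\lambda_*+\|V\|)\|\xi\|,
$$
so $\xi=0$. The nonzero spectra of $DD^*$ and $D^*D$ coincide. Hence this spectral subspace has finite dimension, and $e_j(\ell)\le\lambda_j(\ell)+\lambda_*$. The lemma follows, since $\lambda_j(\ell)\ge\lambda_*>0$.
\end{proof}

In particular, the acoustic spectrum is discrete, and for $J\ge1$,
\begin{equation}\label{eq:tail}
\sum_{j>J}\ \sum_{\lambda_j(\ell)\le\Lambda}(2\ell+1)\le C\Lambda^2/J .
\end{equation}

\subsection{The radial system for complex angular momenta}

In \eqref{eq:sector}, put $\kappa=\sqrt{\ell(\ell+1)}$, $\lambda=\mu\kappa$, $U=\kappa v/r$ and $\Phi=\kappa\varphi\mathcal Y$. The horizontal part of \eqref{eq:lawe} says that $P_1/\rho=\kappa(\mu\psi-\varphi)\mathcal Y$. The remaining equations form the following system for $Y=(\psi,v,\varphi,\chi)$:
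\begin{equation}\label{eq:sys}
\begin{aligned}
\psi'&=-\kappa v-a\eta/\mu,&\qquad v'&=-\kappa\psi+v+w\eta,\\
\varphi'&=-\kappa\chi,&\chi'&=-\kappa\varphi+\chi-\rho h/\kappa,
\end{aligned}
\end{equation}
where
$$
\eta=\mu\psi-\varphi-\gamma v,\qquad h=w(\mu\psi-\varphi)+av .
$$
We now allow $\kappa\in\Omega_K$, with $\ell=-\frac12+\sqrt{\kappa^2+\frac14}=\kappa-\frac12+O(1/|\kappa|)$. A solution is \emph{admissible} if it is continuous on $[0,\infty)$, is $O(e^{-\sigma t/2})$ at infinity, and satisfies
\begin{equation}\label{eq:bc}
\kappa\chi(0)=-(\ell+1)\varphi(0).
\end{equation}
Condition \eqref{eq:bc} matches $\Phi$ with a decaying harmonic function outside $X$. By \eqref{eq:green}, when $\ell$ is a large integer and $\mu$ is real, a nonzero admissible solution gives an eigenfunction of $\cL_\ell$ with eigenvalue $\mu\kappa$.

Fix $j$, and let $\mu$ range over a closed disc $\mathbb D$ centred at $\mu_j$ that contains neither $0$ nor any other $\mu_i$. In terms of the vectors $Y_\pm=(\psi\pm v,\varphi\pm\chi)$, the system is
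$$
Y_\pm'=\mp\kappa Y_\pm+B_{\pm+}Y_++B_{\pm-}Y_-,\qquad B=t^{-1}B^0(\mu)+B^1(t,\mu)+\kappa^{-1}B^2(t,\mu).
$$
Here $B^0$ comes from the part $\frac\nu{\gamma_0t}(\mu\psi-\varphi-\gamma_0v)$ of $w\eta$, and $B^2$ comes from $\rho h$. We have $B^1=O_*(1)$ and $B^2=O_*(t^{-1})$ on $(0,\tau]$, and both have bounded variation on $[\tau/2,\infty)$.

Keeping only $B^0$ and setting $x=\kappa t$ gives the \emph{model system}
\begin{equation}\label{eq:model}
\psi_x=-v,\quad v_x=-\psi+\frac{\nu}{\gamma_0x}(\mu\psi-\varphi-\gamma_0v),\quad\varphi_x=-\chi,\quad\chi_x=-\varphi .
\end{equation}
When $\varphi=\chi=0$, the function $e^x\psi$ solves Kummer's equation in the variable $2x$, with parameters $\frac\nu2(1-\mu/\gamma_0)$ and $\nu$. For $\mu=\mu_j$ we get the solution $e^{-x}\Pi_j(x)$, where
$$
\Pi_j(x)=\big(L_j(2x),\ L_j(2x)-2\dot L_j(2x),\ 0,\ 0\big),
$$
$L_j=L_j^{(\nu-1)}$ is the Laguerre polynomial, and $\dot L_j$ is its derivative.

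The relation $Y_-=QY_+$ is preserved by \eqref{eq:sys} if the $2\times2$ matrix $Q$ solves
\begin{equation}\label{eq:ric}
Q'=2\kappa Q+F_B(Q),\qquad F_B(Q)=B_{-+}+B_{--}Q-QB_{++}-QB_{+-}Q .
\end{equation}
For the model system, we obtain such a matrix from
$$
Q^0(x)=-\int_0^\infty e^{-2y}F_{B^0}\big(Q^0(x+y)\big)\frac{dy}{x+y}.
$$
For a fixed large $T$, this equation is a contraction in the unit ball of bounded holomorphic matrices on $\{\operatorname{dist}(x,\R_-)>T/4\}$. Its solution is holomorphic in $\mu$ and has zero second row. By Cauchy's estimates, $(x\partial_x)^iQ^0=O(1/|x|)$ for $\Re x\ge0$ and $|x|\ge T$. We set $t_*=T/|\kappa|$.

\begin{lemma}\label{lem:ric}
For $K$ large, $\kappa\in\Omega_K$ and $\mu\in\mathbb D$, equation \eqref{eq:ric} has a solution on $[t_*,\infty)$, holomorphic in $(\kappa,\mu)$, such that $Q(t)=Q^0(\kappa t)+O(1/|\kappa|)$ uniformly.
\end{lemma}

\begin{proof}
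On $[\tau/2,\infty)$ we solve $Q(t)=-\int_t^\infty e^{-2\kappa(s-t)}F_B(Q)(s)\,ds$. On the unit ball of $L^\infty$ this is a contraction of ratio $O(1/\sigma)$. Since $B_{-+}$ has bounded variation, the image of $0$ is $O(1/|\kappa|)$, and hence so is $Q$.

On $[t_*,\tau]$, the equation for $E=Q-Q^0(\kappa t)$ is $E'=2\kappa E+G(t,E)$. Here $G$ is a quadratic polynomial in $E$. Its constant term is $O_*(1)$ and its other coefficients are $O_*(1/t)$, uniformly in $\kappa$ and $\mu$. Define
$$
E_0=0,\qquad E_{k+1}=\big(E_k'-G(t,E_k)\big)/(2\kappa).
$$
By induction, $E_{k+1}-E_k=O_*(|\kappa|^{-1}|\kappa t|^{-k})$. Thus $E_k=O(1/|\kappa|)$, and $E_k$ solves the equation up to an error $O(|\kappa t|^{-k})$.

Let $C_0/t$ be a Lipschitz constant for $G$ on the unit ball, and fix $k>C_0+1$. We apply Gronwall's inequality backwards from $\tau$. As long as $|E|\le1$, it gives
$$
|E-E_k|(t)\le C(\tau/t)^{C_0}e^{-2\sigma(\tau-t)}+C\int_t^\tau(s/t)^{C_0}|\kappa s|^{-k}\,ds .
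$$
The integral is $O(t|\kappa t|^{-k})=O(1/|\kappa|)$. For $t_*\le t\le\tau/2$, the first term is $O(|\kappa|^{C_0}e^{-\sigma\tau})$, which is $O(1/|\kappa|)$ on $\Omega_K$ if $K\tau\ge C_0+1$. The solution therefore extends to $t_*$ with the stated bound.
\end{proof}

\subsection{Holomorphic extension of the ridges}\label{sec:ridges}

\begin{proposition}\label{prop:ridge}
For $K$ large, there is a holomorphic function $\hat\mu_j(\kappa)=\mu_j+O(1/|\kappa|)$ on $\Omega_K$ such that \eqref{eq:sys}, with $\mu=\hat\mu_j(\kappa)$, has an admissible solution satisfying
\begin{equation}\label{eq:asym}
Y(t)=e^{-\kappa t}\Big(\alpha_j(t)\Pi_j(\kappa t)+O\big(|\kappa|^{-1}(1+|\kappa|t)^{j+1/4}e^{Ct}\big)\Big),\qquad t\ge0 .
\end{equation}
The function $\alpha_j>0$ is independent of $\kappa$, $\alpha_j(0)=1$, and $\alpha_j'/\alpha_j$ is bounded. Both $\hat\mu_j$ and $Y$ are real for real $\kappa$. Moreover,
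\begin{equation}\label{eq:phi}
|\varphi(t)|\le C|\kappa|^{j-1}(t+1/\sigma)^{j+\nu}e^{-\sigma t},\qquad 0\le t\le1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: solutions near the surface.} By \eqref{eq:background}, the equation for $v$ is implied by
$$
v(t)=\frac1{\rho(t)}\int_0^t\rho\,\big(w(\mu\psi-\varphi)-\kappa\psi+(1+a)v\big)\,ds .
$$
We integrate the other three equations from $0$. This gives an equation $Y=Y_0+\mathcal VY$ in $C([0,t_*])$, with $Y_0=(\psi(0),0,\varphi(0),\chi(0))$.

If $\mathcal V^0$ is the corresponding operator for the model, then $\|\mathcal V-\mathcal V^0\|=O(1/|\kappa|)$. The only singular term of $\mathcal V^0$ is a weighted average that sends $(\psi,\varphi)$ to $v$, and it cannot act twice in a row. Hence
$$
|(\mathcal V^0)^2Y|(t)\le C|\kappa|\int_0^t\sup_{[0,s]}|Y|\,ds,
$$
and $(1-\mathcal V^0)^{-1}$ is uniformly bounded. We obtain two solutions $Y^{(1)},Y^{(2)}$, holomorphic in $(\kappa,\mu)$, for which $(\psi,\varphi,\chi)(0)$ equals $(1,0,0)$ and $(0,1,-(\ell+1)/\kappa)$. On $[0,t_*]$ they are within $O(1/|\kappa|)$ of the model solutions with data $(1,0,0)$ and $(0,1,-1)$.

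\emph{Step 2: matching.} Solutions with $Y_-=QY_+$ are $O(e^{(C-\sigma)t})$ at infinity. So there is a nonzero admissible solution whenever the matrix with columns $(Y^{(i)}_--QY^{(i)}_+)(t_*)$, $i=1,2$, is singular. By Lemma \ref{lem:ric}, this matrix is
$$
\begin{pmatrix}d(\mu,x)&*\\0&2e^{x}\end{pmatrix}+O(1/|\kappa|),\qquad x=\kappa t_* .
$$
Here $d=\psi-v-Q^0_{11}(\psi+v)$ is evaluated on the model solution given by Kummer's regular function.

Let $(\psi_\infty,v_\infty)$ be the model solution given by Tricomi's function. Up to a factor, it is the only one with $\varphi=\chi=0$ that decays as $x\to+\infty$. Therefore $\psi_\infty-v_\infty=Q^0_{11}(\psi_\infty+v_\infty)$, and in particular $\psi_\infty+v_\infty\ne0$. It follows that
$$
(\psi_\infty+v_\infty)\,d=2(\psi v_\infty-v\psi_\infty).
$$
By the Wronskian formula \cite[\S13.2(vi)]{DLMF}, $d$ is a nonvanishing multiple of $1/\Gamma(\frac\nu2(1-\mu/\gamma_0))$. Its only zero in $\mathbb D$ is $\mu_j$, and this zero is simple.

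The point $x$ stays in a compact half-circle. Rouch\'e's theorem thus gives a unique zero $\hat\mu_j(\kappa)=\mu_j+O(1/|\kappa|)$ of the determinant, and it is simple. The matching point may be kept fixed when $\kappa$ varies slightly, so $\hat\mu_j$ is holomorphic. By uniqueness it is real for real $\kappa$. The kernel is spanned by a vector $(1,O(1/|\kappa|))$. Normalizing by $\psi(0)=L_j(0)$ gives \eqref{eq:asym} on $[0,t_*]$.

\emph{Step 3: propagation into the planet.} For $t\ge t_*$, the vector $W=e^{\kappa t}Y_+$ solves $W'=(B_{++}+B_{+-}Q)W$. With $B^0,B^1,Q^0$ evaluated at $\mu_j$,
\begin{equation}\label{eq:reduced}
B_{++}+B_{+-}Q=t^{-1}\big(B^0_{++}+B^0_{+-}Q^0(\kappa t)\big)+B^1_{++}+O\big(|\kappa|^{-1}(1+t^{-1})\big).
\end{equation}
This matrix is $t^{-1}B^0_{++}+O(1+|\kappa|^{-1}t^{-2})$, and $B^0_{++}$ has eigenvalues $j$ and $0$. By Gronwall's inequality, the propagator from $s$ to $t\ge s\ge t_*$ is $O((t/s)^{j+1/4}e^{C(t-s)})$. The extra $1/4$ accounts for a Jordan block when $j=0$.

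The matrix $B^1_{++}$ is upper triangular. Define $\alpha_j$ by $\alpha_j'=(B^1_{++})_{11}\alpha_j$ and $\alpha_j(0)=1$. By \eqref{eq:reduced}, $\alpha_j(t)\Pi_{j,+}(\kappa t)$ solves the equation for $W$ up to an error
$$
O\big(|\kappa|^{-1}(1+t^{-1})|\kappa t|^je^{Ct}\big).
$$
Duhamel's formula gives \eqref{eq:asym} for $Y_+$. It follows for $Y_-$ from $Y_-=QY_+$ and $\Pi_{j,-}=Q^0\Pi_{j,+}$.

\emph{Step 4: the potential.} We have $\varphi''-\varphi'-\kappa^2\varphi=\rho h$. By \eqref{eq:bc} and the decay at infinity,
\begin{equation}\label{eq:poisson}
-(2\ell+1)\varphi(t)=\int_0^te^{-\ell(t-s)}\rho h\,ds+\int_t^\infty e^{-(\ell+1)(s-t)}\rho h\,ds .
\end{equation}
By \eqref{eq:asym}, $|\rho h|(s)\le C|\kappa|^js^{\nu-1}(s+1/\sigma)^je^{(C-\sigma)s}$. Inserting this bound gives \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
For large integers $\ell$, the numbers $\kappa\hat\mu_i(\kappa)$, $0\le i\le j$, are distinct eigenvalues of $\cL_\ell$. By Lemma \ref{lem:lower} they lie below $\lambda_{j+1}(\ell)$. Hence
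\begin{equation}\label{eq:ident}
\lambda_j(\ell)=\kappa\hat\mu_j(\kappa)\qquad\text{for large integers }\ell .
\end{equation}
Let $\kappa$ be real, and let $(\psi^0,v^0,0,0)=e^{-x}\Pi_j(x)$ with $x=\kappa t$. By \eqref{eq:sys} and \eqref{eq:model}, the derivative of $t^\nu(v\psi^0-v^0\psi)$ is
$$
t^\nu\Big[\Big(\mu w-\frac{\mu_j\nu}{\gamma_0t}\Big)\psi\psi^0+\Big(1+\frac\nu t-\gamma w\Big)v\psi^0-w\varphi\psi^0+\frac a\mu\eta v^0\Big].
$$
Its integral over $(0,\infty)$ is zero. Set $I=\int_0^\infty x^{\nu-1}(\psi^0)^2dx$. Integration by parts and the Laguerre recurrence give
$$
\int_0^\infty x^\nu v^0\psi^0dx=\frac\nu2I,\qquad\int_0^\infty x^\nu(\psi^0)^2dx=\frac{\nu\mu_j}{2\gamma_0}I .
$$
We pass to the variable $x$ and use \eqref{eq:surface}, \eqref{eq:asym}, \eqref{eq:phi} and dominated convergence. After division by $\nu I/\gamma_0$, we obtain
$$
\kappa(\hat\mu_j-\mu_j)+\tfrac12w_0\mu_j^2+\tfrac12\gamma_0(1-3\nu-\gamma_0w_0)\longrightarrow0 .
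$$
Since $\kappa=\ell+\frac12+o(1)$, this proves \eqref{eq:mub}. The Weyl law follows by summing over the ridges and using \eqref{eq:tail}.
\end{proof}

\subsection{An integral identity for two planets}\label{sec:identity}

Assume the hypothesis of Theorem \ref{thm:B}, with $R=\tilde R=1$ and common values of $\tau$, $\vartheta$ and $K$. For a coefficient $u$, write $\delta u=\tilde u-u$ and $\bar u=(u+\tilde u)/2$.

The two planets have the same $\mu_0,\mu_1,b_1$. By \eqref{eq:mub}, they have the same $\gamma_0,\nu,w_0$. Therefore
$$
f:=(\delta w,\delta a)=O_*(t^\vartheta).
$$
We do not yet know that $\delta\rho_0=0$. Set $F(t)=|\delta\rho_0|+\int_0^t|f|$. By \eqref{eq:background},
$$
(\delta\ln\rho)'=\delta a+\tilde\gamma\,\delta w+w\,\delta\gamma,\qquad\delta\gamma(t)=-\int_0^te^{3(t-s)}\delta\rho(s)\,ds .
$$
Gronwall's inequality gives, on every bounded interval,
\begin{equation}\label{eq:F}
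|\delta\rho|\le Ct^\nu F,\qquad|\delta\gamma|\le Ct^{\nu+1}F .
\end{equation}
It is thus enough to prove that $F\equiv0$.

By \eqref{eq:ident} and Lemma \ref{lem:muntz} in the Appendix, the two planets have the same function $\hat\mu_j$ on $\Omega_K$, for $j=0,1,2$. Let $Y,\tilde Y$ be the solutions of Proposition \ref{prop:ridge} for $\mu=\hat\mu_j(\kappa)$. Put $m=\sqrt{\rho\tilde\rho}$, $Z=\frac\mu2(v\tilde\psi+\tilde v\psi)$, and
\begin{gather*}
K_w=(\mu\psi-\varphi)(\mu\tilde\psi-\tilde\varphi)-\bar\gamma Z,\qquad K_a=Z-\bar\gamma v\tilde v-v\tilde\varphi-\tilde v\varphi,\\
K_\gamma=\bar wZ+\bar av\tilde v .
\end{gather*}

\begin{lemma}\label{lem:identity}
For $j=0,1,2$ and $\kappa\in\Omega_K$, we have $\int_0^\infty\mathcal I_j\,dt=0$, where
$$
\mathcal I_j=e^{-t}\Big[m\big(K_w\,\delta w+K_a\,\delta a-K_\gamma\,\delta\gamma\big)-(m-\rho)h\tilde\varphi-(\tilde\rho-m)\tilde h\varphi\Big].
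$$
Consequently, for each fixed $t_1>0$,
\begin{equation}\label{eq:trunc}
\int_0^{t_1}\mathcal I_j\,dt=O\big(|\kappa|^{2j}e^{-2\sigma t_1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal W=e^{-t}[m\mu(v\tilde\psi-\tilde v\psi)+\kappa(\chi\tilde\varphi-\tilde\chi\varphi)]$. It vanishes at infinity, and at $0$ by \eqref{eq:bc}. Since $m'/m=\bar a+\overline{\gamma w}$, the system \eqref{eq:sys} gives
\begin{multline*}
-e^t\mathcal W'=m\big[\mu\tilde w\tilde\eta\psi-\mu w\eta\tilde\psi+\tilde av\tilde\eta-a\tilde v\eta-\mu(\bar a+\overline{\gamma w})(v\tilde\psi-\tilde v\psi)+h\tilde\varphi-\tilde h\varphi\big]\\
-(m-\rho)h\tilde\varphi-(\tilde\rho-m)\tilde h\varphi .
\end{multline*}
Substituting the definitions of $\eta,\tilde\eta,h,\tilde h$, the bracket becomes
$$
(\mu\psi-\varphi)(\mu\tilde\psi-\tilde\varphi)\,\delta w-Z\,\delta(\gamma w)+(Z-v\tilde\varphi-\tilde v\varphi)\,\delta a-v\tilde v\,\delta(\gamma a).
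$$
The rule $\delta(\gamma u)=\bar\gamma\,\delta u+\bar u\,\delta\gamma$ now shows that $\mathcal I_j=-\mathcal W'$. The bound \eqref{eq:trunc} follows from \eqref{eq:asym} on $[t_1,\infty)$.
\end{proof}

\subsection{Uniqueness near the surface}\label{sec:surface}

The ridges $p_1$ and $p_2$ will control $f$ in terms of $\delta\rho_0$. The ridge $j=0$ will then show that $\delta\rho_0=0$.

Let $b=(1+\vartheta)/2$, so that $\frac12<b<\frac12+\vartheta\le\frac12+\nu$. For $\varsigma>0$ and $k\ge0$, define
$$
\|u\|_\varsigma=\|t^{-b}e^{-2\varsigma t}u\|_{L^2(0,\infty)},\qquad\cJ_ku(t)=\int_0^1u(\theta t)\theta^{k-1}\,d\theta .
$$
For $\theta\le1$ we have $\|u(\theta\,\cdot)\|_\varsigma\le\theta^{b-1/2}\|u\|_\varsigma$. Hence $\cJ_k$ has norm at most $(k+b-\frac12)^{-1}$, uniformly in $\varsigma$.

These operators multiply $t^s$ by $(s+k)^{-1}$, commute, and satisfy the resolvent identity. So the rule $(s+k)^{-1}\mapsto\cJ_k$ extends to a homomorphism on the algebra $\mathcal R$ of rational functions that are bounded at infinity and have all their poles in $(-\infty,0]$.

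\begin{lemma}\label{lem:p}
For $t_1>0$ small enough there is $\varepsilon>0$ such that, for large $\varsigma$,
$$
n(\varsigma):=\|\mathbf 1_{(0,t_1)}f\|_\varsigma\le C|\delta\rho_0|\,\varsigma^{b-\nu-1/2}+Ce^{-2\varepsilon\varsigma}.
$$
\end{lemma}

\begin{proof}
The norm $n(\varsigma)$ is finite because $f=O(t^\vartheta)$. Let $t_1\le\tau$ and $j\in\{1,2\}$. In this proof $C$ is independent of $t_1$, while $C'$ may depend on it.

Evaluate $(K_w,K_a)$ with $\mu=\mu_j$, $\bar\gamma=\gamma_0$ and $Y=\tilde Y=\Pi_j(x)$. The result is an $\R^2$-valued polynomial, which we denote by $\mathbf p_j(x)=\sum_{k=0}^{2j}\mathbf p_{jk}x^k$. By \eqref{eq:asym}, \eqref{eq:phi} and \eqref{eq:F}, on $(0,\tau]$ we have
\begin{equation}\label{eq:expand}
\mathcal I_j=\sqrt{\rho_0\tilde\rho_0}\;t^\nu e^{-2\kappa t}\sum_{k=0}^{2j}(\kappa t)^k\big(\mathbf p_{jk}\cdot f+r_{jk}\big)+\kappa^{2j}\mathcal E_j ,
\end{equation}
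where the $r_{jk}(t)$ do not depend on $\kappa$, and
\begin{align*}
|r_{jk}|&\le C(t|f|+t^\nu F),\\
|\mathcal E_j|&\le C(t+1/\sigma)^{2j}e^{-2\sigma t}\Big(|\kappa|^{-3/4}t^\nu(|f|+t^\nu F)+|\kappa|^{-1}t^{\nu-1}(t+1/\sigma)^\nu F\Big).
\end{align*}
The terms $r_{jk}$ contain the leading part of $K_\gamma\delta\gamma$ and the $O(t)$ variations of $\bar\gamma$ and of $e^{-t}t^{-\nu}m\alpha_j\tilde\alpha_j$. The first part of $\mathcal E_j$ comes from the remainders in \eqref{eq:asym} and in $\hat\mu_j$. The second comes from the last two terms of $\mathcal I_j$.

Write $\widehat u(\kappa)=\int_0^\infty u(t)e^{-2\kappa t}dt$. Integration by parts shows that dividing the transform of $t^qu$ by $\kappa$ gives the transform of $2t^{q+1}\cJ_{q+1}u$. Define
$$
G_j=\sum_{k=0}^{2j}\Big(\prod_{i=k+1}^{2j}2\cJ_{\nu+i}\Big)\Big(\mathbf 1_{(0,t_1)}(\mathbf p_{jk}\cdot f+r_{jk})\Big),\qquad u_j=t^{\nu+2j}G_j .
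$$
The integral over $(0,t_1)$ of the first term in \eqref{eq:expand} is then $\sqrt{\rho_0\tilde\rho_0}\,\kappa^{2j}\widehat u_j(\kappa)$.

\emph{Lower bound for $G_j$.} Apart from the terms $r_{jk}$, the pair $(G_1,G_2)$ is the image of $\mathbf 1_{(0,t_1)}f$ under the operator associated with the matrix $M(s)$ whose rows are
\begin{equation}\label{eq:M}
M_j(s)=\sum_{k=0}^{2j}\mathbf p_{jk}\prod_{i=k+1}^{2j}\frac2{s+\nu+i},\qquad j=1,2.
\end{equation}
By Lemma \ref{lem:det} in the Appendix, $M^{-1}$ has entries in $\mathcal R$. Since $F=|\delta\rho_0|+t\cJ_1|f|$, we get
\begin{equation}\label{eq:low}
n(\varsigma)\le C\big(\|G_1\|_\varsigma+\|G_2\|_\varsigma\big)+Ct_1n(\varsigma)+C|\delta\rho_0|\varsigma^{b-\nu-1/2}.
\end{equation}

\emph{Upper bound for $G_j$.} Let $f^\sharp=\mathbf 1_{(0,t_1)}(|f|+\cJ_1|f|)$. We use \eqref{eq:trunc}, \eqref{eq:expand}, the Cauchy--Schwarz inequality and $|\kappa|^{-1}\le\sigma^{-1/4}|\kappa|^{-3/4}$. For $\kappa\in\Omega_K$ they give
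$$
|\widehat u_j|\le C|\kappa|^{-3/4}\Big(\big\|t^\nu(t+1/\sigma)^{2j}e^{-2\sigma t}f^\sharp\big\|_{L^2}+|\delta\rho_0|\sigma^{-2\nu-2j-1/4}\Big)+C'e^{-2\sigma t_1}.
$$
We also have $|\widehat u_j|\le C'/|\kappa|$ whenever $\sigma\ge1$. Indeed, the term $k=2j$ is the transform of a compactly supported function of bounded variation, and the other terms carry a factor $1/\kappa$. Lemma \ref{lem:laplace} in the Appendix, with $t_0=0$, yields for large $\sigma$
\begin{multline*}
\|t^{\nu+2j}e^{-2\sigma t}G_j\|_{L^2}\le C\sigma^{-1/4}\big\|t^\nu(t+1/\sigma)^{2j}e^{-2\sigma t}f^\sharp\big\|_{L^2}\\
+C|\delta\rho_0|\sigma^{-2\nu-2j-1/2}+C'e^{-2\varepsilon\sigma}.
\end{multline*}
Let $q=\nu+2j+b$. We square this inequality, multiply by $(\sigma-\varsigma)^{2q-1}$ and integrate over $\sigma>\varsigma$. The left side becomes a positive constant times $\|G_j\|_\varsigma^2$. For the first term on the right we use $1/\sigma\le1/(\sigma-\varsigma)$ and
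$$
\int_0^\infty y^{2q-1}(t+1/y)^{4j}e^{-4yt}\,dy=Ct^{4j-2q},
$$
which holds because $q>2j$. The integral of the second term converges because $b<\nu+\frac12$. Since $\|f^\sharp\|_\varsigma\le Cn(\varsigma)$, we obtain
$$
\|G_j\|_\varsigma\le C\varsigma^{-1/4}n(\varsigma)+C|\delta\rho_0|\varsigma^{b-\nu-1/2}+C'e^{-2\varepsilon\varsigma}.
$$
We insert this in \eqref{eq:low}. The terms containing $n(\varsigma)$ on the right are absorbed when $t_1$ is small and $\varsigma$ is large.
\end{proof}

\begin{lemma}\label{lem:f}
We have $\delta\rho_0=0$, and $F$ vanishes near $t=0$.
\end{lemma}

\begin{proof}
Suppose $\delta\rho_0\ne0$. Exchanging the planets if necessary, we may assume $\delta\rho_0>0$. Take $j=0$ and $\kappa$ real and large, and recall that $\Pi_0=(1,1,0,0)$. By \eqref{eq:asym}, there is $t_2\in(0,t_1)$, independent of $\kappa$, such that on $(0,t_2)$
$$
\rho<m<\tilde\rho,\qquad-\delta\gamma\ge C^{-1}t^{\nu+1},\qquad K_\gamma\ge C^{-1}t^{-1}e^{-2\kappa t},\qquad0<h,\tilde h\le Ct^{-1}e^{-\kappa t}.
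$$
Since $h$ and $\tilde h$ are positive there, \eqref{eq:poisson} gives the one-sided bounds $\varphi,\tilde\varphi\le Ce^{-\kappa(2t_2-t)}$. Since $\mu_0=\gamma_0$, the leading terms of $K_w$ and $K_a$ cancel, and
$$
|K_w|+|K_a|\le C(t+1/\kappa)e^{-2\kappa t}.
$$
Hence, on $(0,t_2)$,
$$
\mathcal I_0\ge C^{-1}t^{2\nu}e^{-2\kappa t}-Ct^\nu(t+1/\kappa)|f|e^{-2\kappa t}-Ct^{\nu-1}e^{-2\kappa t_2}.
$$
We integrate, and use \eqref{eq:trunc}, the Cauchy--Schwarz inequality and Lemma \ref{lem:p}:
$$
C^{-1}\kappa^{-2\nu-1}\le C\kappa^{-\nu-b-3/2}\,n(\kappa/2)+Ce^{-2\kappa t_2}\le C\kappa^{-2\nu-2}.
$$
This is false for large $\kappa$, so $\delta\rho_0=0$. Lemma \ref{lem:p} now gives $n(\varsigma)=O(e^{-2\varepsilon\varsigma})$. Letting $\varsigma\to\infty$ shows that $f=0$ on $(0,\min(\varepsilon,t_1))$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:B}}\label{sec:interior}

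Let $t_0=\sup\{t\mid F(t)=0\}$. It is positive by Lemma \ref{lem:f}. Suppose that it is finite.

At least two of the three numbers $\mu_0,\mu_1,\mu_2$ differ from $\bar\gamma(t_0)$. Choose two such indices $j$, and choose $t_1>t_0$ so that $\mu_j-\bar\gamma$ does not vanish on $[t_0,t_1]$ for either of them.

The first two components of $\Pi_j$ have the same leading coefficient $\beta_j\ne0$. On $[t_0,t_1]$, \eqref{eq:asym} therefore reads
$$
Y=\beta_j\alpha_j(t)(\kappa t)^je^{-\kappa t}\big((1,1,0,0)+O(|\kappa|^{-3/4})\big).
$$
Define
$$
u_j=\mathbf 1_{(t_0,t_1)}\,e^{-t}m\,\alpha_j\tilde\alpha_j\,t^{2j}\Big[(\mu_j-\bar\gamma)(\mu_j\,\delta w+\delta a)-(\mu_j\bar w+\bar a)\,\delta\gamma\Big].
$$
Since $\mathcal I_j=0$ on $(0,t_0)$, the estimates \eqref{eq:trunc} and \eqref{eq:F} give, for $\kappa\in\Omega_K$,
$$
|\widehat u_j(\kappa)|\le C|\kappa|^{-3/4}\int_{t_0}^{t_1}(|f|+F)e^{-2\sigma t}dt+Ce^{-2\sigma t_1}.
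$$
The function $u_j$ has bounded variation, so $|\widehat u_j(\kappa)|\le Ce^{-2\sigma t_0}/|\kappa|$ for all $\sigma>0$.

Let $\|\cdot\|$ be the norm of $L^2(t_0,t_1)$. Young's inequality gives $\|e^{-2\sigma t}F\|\le(2\sigma)^{-1}\|e^{-2\sigma t}f\|$. The two values of $\mu_j$ are distinct, so $|f|\le C\sum_j|u_j|+CF$ on $(t_0,t_1)$. By Lemma \ref{lem:laplace}, there is $\varepsilon\in(0,t_1-t_0)$ such that, for large $\sigma$,
$$
\|e^{-2\sigma t}f\|\le C\sigma^{-1/4}\|e^{-2\sigma t}f\|+Ce^{-2\sigma(t_0+\varepsilon)}.
$$
We absorb the first term on the right and let $\sigma\to\infty$. This gives $f=0$ almost everywhere on $(t_0,t_0+\varepsilon)$, contradicting the definition of $t_0$.

Thus $F\equiv0$. Hence $c=\tilde c$ almost everywhere, and $\rho=\tilde\rho$ by \eqref{eq:F}. \qed

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:labels}

Assume \eqref{eq:hyp}, with $R=\tilde R=1$. We show that $\lambda_j(\ell)=\tilde\lambda_j(\ell)$ for every $j$ and all large $\ell$. Theorem \ref{thm:B} then applies.

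Extend $\lambda_j$ to complex $\ell$ by \eqref{eq:ident}, and define the \emph{defect} of the $j$th ridge by
$$
d_j(y)=\lambda_j\big((y-b_j)/\mu_j\big)-y .
$$
It is bounded and holomorphic on some $\Omega_K$, and it tends to $0$ along the progression $y=\mu_j\ell+b_j$. The ridge consists of the values of $y+d_j(y)$ on this progression. We call two ridges, of either planet, \emph{equivalent} if their defects agree for large real $y$.

\begin{lemma}\label{lem:meet}
Let $\lambda$ and $\lambda^\circ$ be inequivalent ridges. The set of $\ell$ for which $\lambda(\ell)$ is a value of $\lambda^\circ$ has density zero.
\end{lemma}

\begin{proof}
Write $\lambda(\ell)=\mu\ell+b+o(1)$, and similarly for $\lambda^\circ$. Along the solutions of $\lambda(\ell)=\lambda^\circ(\ell^\circ)$, the quantity $\mu\ell+b-\mu^\circ\ell^\circ-b^\circ$ tends to $0$. If $\mu/\mu^\circ$ is irrational, the claim follows from equidistribution.

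Otherwise this quantity lies in a closed discrete set, so it vanishes for large $\ell$. The two defects then agree at $\mu\ell+b$. A set of positive upper density satisfies $\sum1/\ell=\infty$, so Lemma \ref{lem:muntz} would make the ridges equivalent.
\end{proof}

Write $\mathrm e(x)=e^{2\pi ix}$. By Proposition \ref{prop:spec}, for each $x\in\R$,
$$
\lim_{\Lambda\to\infty}\Lambda^{-2}\sum_{\lambda_j(\ell)\le\Lambda}(2\ell+1)\,\mathrm e\big(x\lambda_j(\ell)\big)=\Theta_j(x):=\mu_j^{-2}\,\mathrm e(xb_j)\,\mathbf 1_{\Z}(x\mu_j).
$$
Together with \eqref{eq:tail} and \eqref{eq:hyp}, this gives
\begin{equation}\label{eq:fourier}
\sum_j\Theta_j(x)=\sum_j\tilde\Theta_j(x),\qquad x\in\R .
\end{equation}
The identity \eqref{eq:fourier} remains true when both sums are restricted to one equivalence class. To see this, let $Z_J$ be the set of all values of the ridges of that class with index at most $J$, in both planets. Sum the function $\mathrm e(x\lambda)\mathbf 1_{Z_J}(\lambda)$ over both spectra up to $\Lambda$. By Lemma \ref{lem:meet}, the other ridges of index at most $J$ contribute $o(\Lambda^2)$. By \eqref{eq:tail}, those of larger index contribute $O(\Lambda^2/J)$. Let $\Lambda\to\infty$ and then $J\to\infty$.

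We will repeatedly use that $\sum_{k\ge2}k^{-2}<0.65$.

\paragraph{Step 1: the slopes.}
Let $S=\{\mu_j\mid j\ge0\}$. This is the progression $\omega(\nu/2+j)$, with $\omega=2\gamma_0/\nu$. Suppose that $S\ne\tilde S$. By \eqref{eq:fourier} at $x=0$, neither set contains the other. Take $\mu\in S\setminus\tilde S$. At $x=1/\mu$, \eqref{eq:fourier} gives
$$
1\le\sum_{k\ge2,\ k\mu\in S}k^{-2}+\sum_{k\ge2,\ k\mu\in\tilde S}k^{-2}.
$$
Hence both sums exceed $0.35$. Now $k\mu\in S$ if and only if $(k-1)\mu/\omega\in\Z$. If $\mu/\omega$ were not an integer, the first sum would be at most $\sum_{i\ge1}(2i+1)^{-2}<0.24$. So $\nu/2$ is an integer, and by symmetry so is $\tilde\nu/2$. Since the second sum is not empty, $\omega/\tilde\omega$ is rational.

At $x=0$, \eqref{eq:fourier} now reads $\omega^{-2}(\pi^2/6-q)=\tilde\omega^{-2}(\pi^2/6-\tilde q)$ with $q,\tilde q$ rational. As $\pi^2$ is irrational, $\omega=\tilde\omega$. Then one of $S,\tilde S$ contains the other, a contradiction. Thus $\mu_j=\tilde\mu_j$ for all $j$, and the planets have the same $\gamma_0$ and $\nu$.

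\paragraph{Step 2: the constant terms.}
By \eqref{eq:mub},
$$
q_j:=\frac{b_j-\tilde b_j}{\mu_j}=\frac{\tilde w_0-w_0}2\Big(\mu_j-\frac{\gamma_0^2}{\mu_j}\Big).
$$
Fix $j$. If $\nu$ is rational, write $\mu_i=n_i\mu_*$ for all $i$, with positive integers $n_i$. If $\nu$ is irrational, then $\mu_i/\mu_j$ is irrational for $i\ne j$, and we put $n_j=1$. In both cases, for $k\ge1$ prime to $n_j$, the number $k\mu_i/\mu_j$ is an integer only if $\mu_i/\mu_j$ is. So \eqref{eq:fourier} at $x=k/\mu_j$ gives
$$
|\mathrm e(kq_j)-1|<2\cdot0.65<\sqrt2 .
$$
Thus $kq_j$ is at distance less than $1/4$ from $\Z$ for all such $k$.

By equidistribution along $k\equiv1\pmod{n_j}$, the number $q_j$ is rational. Let $n$ be its denominator. The allowed $k$ cover all invertible classes modulo $n$, so no integer in $[n/4,3n/4]$ is prime to $n$. For $n\ge7$ there is such an integer: take $(n-1)/2$ if $n$ is odd, $n/2-1$ if $4$ divides $n$, and $n/2-2$ otherwise. Hence $n\le6$, and $60q_j\in\Z$ for every $j$.

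The second differences of $\mu_j$ vanish, while those of $1/\mu_j$ are nonzero and tend to $0$. It follows that $w_0=\tilde w_0$, and so $b_j=\tilde b_j$ for all $j$.

\paragraph{Step 3: the ridges.}
We now know that $\Theta_i=\tilde\Theta_i$ for all $i$. Fix $j$, and let $\mathcal C$ be the class of $\lambda_j$. Put $\epsilon_i=\mathbf 1_{\mathcal C}(\lambda_i)-\mathbf 1_{\mathcal C}(\tilde\lambda_i)\in\{0,\pm1\}$. The identity \eqref{eq:fourier} restricted to $\mathcal C$ gives $\sum_i\epsilon_i\Theta_i(1/\mu_j)=0$. Hence
$$
|\epsilon_j|\le\sum_{k\ge2}k^{-2}<1 .
$$
So $\tilde\lambda_j\in\mathcal C$. The ridges $\lambda_j$ and $\tilde\lambda_j$ have the same slope, constant term and defect. They therefore coincide for large $\ell$, which completes the proof. \qed

\section{Discussion and open problems}

We have shown that the modes responsible for the supercritical Weyl law determine the whole planet. The following questions are not settled by our proofs.

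\paragraph{Stability.}
Our theorems give uniqueness from exact data. The information from depth $t$ enters Lemma \ref{lem:identity} with the weight $e^{-2\kappa t}$, so one should not expect a stable reconstruction from three ridges. It would be useful to quantify how much the modes of low degree improve this.

\paragraph{Jumps of the density.}
Assumption (H1) allows jumps of $c$ and $N^2$, but not of $\rho$. A density jump carries interface modes, which should form additional ridges. The arithmetic of Section \ref{sec:labels} would have to be adapted to them.

\paragraph{Non-adiabatic surfaces.}
The determinant in Lemma \ref{lem:det} vanishes at $s=0$. This is why (H2) prescribes the surface value of $N^2$. We do not know whether the acoustic spectrum always determines that value when it is left free.

\paragraph{Rotation.}
Jupiter and Saturn rotate rapidly. Rotation splits each eigenvalue $\lambda_j(\ell)$ and couples different degrees. An analogue of Theorem \ref{thm:A} would require a substitute for the holomorphic ridges.

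\appendix
\section{Appendix}

\subsection{A uniqueness theorem of M\"untz type}

\begin{lemma}\label{lem:muntz}
Let $u$ be bounded and holomorphic on $\Omega_K$. If $u$ vanishes at distinct real points $x_n\to\infty$ with $\sum1/x_n=\infty$, then $u\equiv0$.
\end{lemma}

\begin{proof}
For $C$ large, the map $\zeta\mapsto\zeta+\sqrt\zeta$ sends the half-plane $\Re\zeta>C$ into $\Omega_K$, because $\Re\sqrt\zeta\ge\sqrt{|\zeta|/2}$. The bounded function $u(\zeta+\sqrt\zeta)$ has real zeros $\zeta_n\le x_n$ that violate the Blaschke condition, so it vanishes identically. The set $\Omega_K$ is stable under translations to the right and is connected. Hence $u\equiv0$.
\end{proof}

\subsection{An estimate for Laplace transforms}

\begin{lemma}\label{lem:laplace}
Let $0\le t_0<t_1$, $K\ge2$ and $C_1>0$. There are $\varepsilon\in(0,t_1-t_0)$, $C'$ and $\sigma_0$ such that the following holds for $\sigma\ge\sigma_0$. Assume that $e^{-2\sigma t}u\in L^1(0,\infty)$ and that, on the line $\Re\kappa=\sigma$,
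$$
|\widehat u|\le C_1\frac{e^{-2\sigma t_0}}{|\kappa|}\ \text{ everywhere},\qquad|\widehat u|\le E|\kappa|^{-3/4}+C_1e^{-2\sigma t_1}\ \text{ in }\Omega_K .
$$
Then, with an absolute constant $C$,
$$
\|e^{-2\sigma t}u\|_{L^2}\le C\sigma^{-1/4}E+C'e^{-2\sigma(t_0+\varepsilon)}.
$$
\end{lemma}

\begin{proof}
Choose $\varepsilon$ with $4\varepsilon K<1$ and $2\varepsilon\le t_1-t_0$. For large $\sigma$, the segment $|\Im\kappa|\le e^{4\varepsilon\sigma}$ of the line lies in $\Omega_K$. The $L^2$ norm of $\widehat u$ on this segment is at most $C\sigma^{-1/4}E+2C_1e^{-2\sigma(t_1-\varepsilon)}$. On the rest of the line it is at most $2C_1e^{-2\sigma(t_0+\varepsilon)}$. Plancherel's theorem concludes the proof.
\end{proof}

\subsection{The determinant of the first two \texorpdfstring{$p$}{p}-ridges}

\begin{lemma}\label{lem:det}
The matrix \eqref{eq:M} satisfies, with a nonzero constant $C$,
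$$
\det M(s)=C\,\frac{s(s+2)(s+3)}{(s+\nu+2)(s+\nu+3)(s+\nu+4)} .
$$
In particular, $M^{-1}$ has entries in $\mathcal R$.
\end{lemma}

\begin{proof}
We can rewrite \eqref{eq:M} as
$$
M_j(s)=\frac{4^j}{\Gamma(s+\nu+2j+1)}\int_0^\infty y^{s+\nu}e^{-y}\,\mathbf p_j(y/2)\,dy .
$$
Let $(\psi,v,0,0)=\Pi_j(y/2)$ and $\eta=\mu_j\psi-\gamma_0v$. Then $\mathbf p_j=(\mu_j\psi\eta,v\eta)$ and $\gamma_0v\eta=\mu_j\psi\eta-\eta^2$. From
$$
L_1=\nu-y,\qquad L_2=\tfrac12\big(y^2-2(\nu+1)y+\nu(\nu+1)\big)
$$
we get $\eta=-2\gamma_0\nu^{-1}yH_j$, with $H_1=1$ and $H_2=\nu+2-y$. Up to an invertible constant matrix independent of $j$, the vector $\mathbf p_j(y/2)$ is therefore
$$
\big(-(\nu+2j)\,yH_jL_j,\ 2y^2H_j^2\big).
$$
Put $u=s+\nu+2$ and $n=(s+1)(s+2)$. Integrating these two vectors against $y^{s+\nu}e^{-y}/\Gamma(u)$ gives the rows of
$$
\begin{pmatrix}(\nu+2)(s+2)&2u\\[2pt](\nu+4)(s+2)(\nu+1+n/2)&2u(\nu+2+n)\end{pmatrix}.
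$$
Its determinant is $\nu u(s+2)(n-2)=\nu u\,s(s+2)(s+3)$. The remaining factors $\Gamma(u)/\Gamma(u+2j-1)$ equal $1/u$ for $j=1$ and $1/(u(u+1)(u+2))$ for $j=2$. This gives the formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHN} A.~D. Agaltsov, T. Hohage, R.~G. Novikov, Global uniqueness in a passive inverse problem of helioseismology, arXiv:1907.05939.

\bibitem{Basu} S. Basu, Global seismology of the Sun, \emph{Living Rev. Sol. Phys.} 13 (2016), 2.

\bibitem{Borg} G. Borg, Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe, \emph{Acta Math.} 78 (1946).

\bibitem{JCD} J. Christensen-Dalsgaard, Helioseismology, \emph{Rev. Mod. Phys.} 74 (2002).

\bibitem{CDHT} Y. Colin de Verdi\`ere, C. Dietze, M.~V. de Hoop, E. Tr\'elat, Weyl formulae for some singular metrics with application to acoustic modes in gas giants, \emph{Ann. Henri Poincar\'e} (2026), arXiv:2406.19734.

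\bibitem{DR} C. Dietze, L. Read, Concentration of eigenfunctions on singular Riemannian manifolds, arXiv:2410.20563.

\bibitem{GPPS} A. Girouard, L. Parnovski, I. Polterovich, D. Sher, The Steklov spectrum of surfaces: asymptotics and invariants, \emph{Math. Proc. Cambridge Philos. Soc.} 157 (2014).

\bibitem{GGHN} D. Gobin, B. Gr\'ebert, B. Helffer, F. Nicoleau, On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta, arXiv:2509.26485.

\bibitem{HIK} M.~V. de Hoop, J. Ilmavirta, V. Katsnelson, Spectral rigidity for spherically symmetric manifolds with boundary, arXiv:1705.10434.

\bibitem{HIKM} M.~V. de Hoop, J. Ilmavirta, A. Kykk\"anen, R. Mazzeo, Geometric inverse problems on gas giants, arXiv:2403.05475.

\bibitem{HKT} M.~V. de Hoop, A. Kykk\"anen, E. Tr\'elat, Boundary observability for gas giant metrics, arXiv:2605.11620.

\bibitem{IHK} J. Ilmavirta, M.~V. de Hoop, V. Katsnelson, Spherically symmetric terrestrial planets with discontinuities are spectrally rigid, arXiv:2302.14158.

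\bibitem{IK} J. Ilmavirta, A. Kykk\"anen, Boundary determination for a variable index gas giant manifold, arXiv:2612.02845.

\bibitem{JM} J. Jang, T. Makino, Linearized analysis of barotropic perturbations around spherically symmetric gaseous stars governed by the Euler--Poisson equations, arXiv:1810.08294.

\bibitem{Lamb} H. Lamb, On atmospheric oscillations, \emph{Proc. Roy. Soc. London A} 84 (1911).

\bibitem{Lindblom} L. Lindblom, On the symmetries of equilibrium stellar models, \emph{Philos. Trans. Roy. Soc. London A} 340 (1992).

\bibitem{Makino} T. Makino, On linear adiabatic perturbations of spherically symmetric gaseous stars governed by the Euler--Poisson equations, arXiv:1902.03675.

\bibitem{MR} J.~R. McLaughlin, W. Rundell, A uniqueness theorem for an inverse Sturm--Liouville problem, \emph{J. Math. Phys.} 28 (1987).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13.

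\bibitem{Ramm} A.~G. Ramm, Inverse scattering problem with part of the fixed-energy phase shifts, arXiv:math-ph/9911033.

\bibitem{Regge} T. Regge, Introduction to complex orbital momenta, \emph{Nuovo Cimento} 14 (1959).

\bibitem{Simon} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, \emph{Ann. of Math.} 150 (1999).

\end{thebibliography}

\end{document}
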